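\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Jarnik}{Jarn\'{\i}k}
\newcommand{\restr}{\mathord{\upharpoonright}}

\begin{document}

\title{Irrationality Exponent and Dimension from a Single Cantor Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Becher, Reimann and Slaman on the independence of
irrationality exponent and dimension. Given real numbers $a\geq 2$ and $b\in[0,2/a]$, we write down
a Cantor-like set of Hausdorff dimension~$b$ in which every element has irrationality exponent~$a$
and almost every element, for the uniform measure, has effective Hausdorff dimension~$b$. The set is
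obtained by concatenating continued fraction expansions of rational numbers. One definition serves
for both notions of dimension and for all values of the parameters, computable or not.

\medskip
\textbf{Keywords:} Diophantine approximation, continued fractions, effective Hausdorff dimension

\textbf{Mathematics Subject Classification (2020):} 11J82, 11J83, 11K50, 03D32
\end{abstract}

The irrationality exponent of an irrational number $x$ is the least upper bound of those $z$ for
which $|x-p/q|<q^{-z}$ has infinitely many rational solutions $p/q$. It is always at least~$2$, and
large values are rare. By the theorem of \Jarnik~\cite{Jar29} and Besicovitch~\cite{Bes34}, the
numbers with exponent at least $a$ form a set of Hausdorff dimension $2/a$. G\"uting~\cite{Gut63}
obtained the same dimension for the numbers with exponent exactly~$a$.

Effective Hausdorff dimension, due to Lutz~\cite{Lut00}, assigns a dimension to a single real
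number. Write $x\restr\ell$ for the first $\ell$ binary digits of $x\in(0,1)$, and $K(\sigma)$ for
the prefix-free Kolmogorov complexity of $\sigma$, that is, the length of a shortest self-delimiting
program with output~$\sigma$. In the characterization of Mayordomo~\cite{May02}, the effective
Hausdorff dimension of $x$ is
\[
\liminf_{\ell\to\infty}\frac{K(x\restr\ell)}{\ell}.
\]
A good rational approximation to $x$ is a short description of many of its digits. In this way
Calude and Staiger~\cite{CS18} proved that exponent $a$ forces effective dimension at most~$2/a$.

Becher, Reimann and Slaman~\cite{BRS18} showed that every dimension in $[0,2/a]$, classical or
effective, occurs together with exponent $a$ on a Cantor-like set. Here a set is \emph{Cantor-like}
if it is the intersection of a nested sequence $(E_k)$ of finite unions of disjoint closed intervals,
with lengths tending to zero, in which all intervals of $E_{k-1}$ contain equally many intervals
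of~$E_k$. Its \emph{uniform measure} is the probability measure that gives equal mass to the
intervals of each~$E_k$. We prove Theorems~1 and~2 of~\cite{BRS18} in the following form.

\begin{theorem}\label{thm:1}
Given real numbers $a\geq2$ and $b\in[0,2/a]$, there is a Cantor-like set $E$ of Hausdorff
dimension~$b$ all of whose elements have irrationality exponent~$a$.
\end{theorem}

\begin{theorem}\label{thm:2}
The set $E$ in Theorem~\ref{thm:1} can be chosen so that, in addition, almost every element with
respect to its uniform measure has effective Hausdorff dimension~$b$.
\end{theorem}

This is slightly more than is stated in~\cite{BRS18}, where the exponent is determined only almost
everywhere and each theorem has its own set. The proof there uses three families of fractals,
according to the position of $(a,b)$, and one of them relies on the prime number theorem. Unwanted
rational approximations are controlled by a recursive choice of a path in a tree of fractals. A
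second, nested recursion deals with non-computable $a$ and~$b$.

We need none of these steps. Our numbers are continued fractions made of independently chosen blocks.
For most $k$, the $k$th block is the expansion of a rational with denominator about~$4^k$. For a
sparse set of $k$, it is a single large partial quotient. The first $k$ blocks determine on the order
of $k^2$ binary digits, and three quantities are negligible on that scale: the logarithms of the
partial quotients in an ordinary block, the error made in joining the blocks, and the number of bits
needed to record the parameters. These three facts give, in turn, the exponent, the dimension and
the effective dimension.

Several ingredients come from earlier work. Prescribing the order of approximation by large partial
quotients goes back to \Jarnik~\cite{Jar31}. For its use in dimension estimates see
Good~\cite{Goo41}, Bugeaud and Moreira~\cite{BM11}, and Fraser and Wheeler~\cite{FW23}. Closest to
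our set are those of Fan, Liao, Wang and Wu~\cite[Lemma~3.2]{FLWW09}, in which each partial quotient
ranges independently over an interval. Cheng and Feng~\cite{CF26} use such sets to obtain exponent
$a$ with dimension~$1/a$. Passing from single partial quotients to blocks lets us reach $2/a$.
Blocks with comparable denominators already appear in Kaufman~\cite{Kau80}. The interpolation in
Lemma~\ref{lem:mass} is the standard one from Falconer~\cite[Example~4.6]{Fal03}. The idea of
including the parameters of a construction in a description, at negligible cost, is used
in~\cite{BRS18} and by Miao~\cite{Mia26}. Our contribution is the choice of blocks and scales under
which these devices suffice. In particular, the proof does not use the theorems of
\Jarnik--Besicovitch and G\"uting.

\section{A Fractal of Continued Fractions}

Logarithms are to base~$2$. A \emph{word} is a finite sequence of positive integers, called its
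letters. For $w=c_1\dots c_n$, let $p(w)/q(w)$ be the continued fraction $[0;c_1,\dots,c_n]$ in
lowest terms. Let $I(w)$ be the open interval whose irrational elements are those with expansion
beginning $[0;c_1,\dots,c_n,\dots]$. For the empty word, $q=1$ and $I=(0,1)$. We use the following
textbook facts; see~\cite{Khi64}. For all words $u$ and $v$,
\begin{gather}
q(u)q(v)\leq q(uv)\leq 2q(u)q(v),\label{eq:mult}\\
\frac{1}{2q(u)^2}\leq |I(u)|\leq\frac{1}{q(u)^2}.\label{eq:length}
\end{gather}
Here \eqref{eq:mult} comes from the identity $q(uv)=q(u)q(v)+q(u^-)p(v)$, where $u^-$ is $u$ without
its last letter. It shows that no letter of $w$ exceeds $q(w)$. If the expansion of an irrational
$x\in(0,1)$ begins with the word $u$ followed by the letter $c$, then
\begin{equation}\label{eq:approx}
\frac{1}{(c+2)\,q(u)^2}<\left|x-\frac{p(u)}{q(u)}\right|<\frac{1}{c\,q(u)^2}.
\end{equation}
By Legendre's theorem, every $p/q$ with $|x-p/q|<1/(2q^2)$ is a convergent of~$x$. Together with
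\eqref{eq:approx}, this says that the irrationality exponent of $x=[0;c_1,c_2,\dots]$ is
\begin{equation}\label{eq:exponent}
2+\limsup_{n\to\infty}\frac{\log c_{n+1}}{\log q(c_1\dots c_n)}.
\end{equation}

\subsection{Blocks with Comparable Denominators}

\begin{definition}[Blocks $V_n$]
For $n\geq1$, let $V_n$ be the set of words $w$ with last letter at least~$2$ and
$2^n\leq q(w)<2^{n+1}$. List $V_n$ by increasing $p(w)$, breaking ties by increasing $q(w)$.
\end{definition}

Each rational in $(0,1)$ has exactly one expansion with last letter at least~$2$. So $V_n$
corresponds bijectively to the reduced fractions in $(0,1)$ with denominator in $[2^n,2^{n+1})$. The
list is computable from~$n$. Its first $2^n$ entries have numerator~$1$, so they are the one-letter
words $c$ with $2^n\leq c<2^{n+1}$.

\begin{lemma}\label{lem:blocks}
No word in $V_n$ is a proper prefix of another, and $4^n/(n+1)\leq|V_n|\leq2\cdot4^n$.
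\end{lemma}

\begin{proof}
If $u\in V_n$ and $v$ has last letter at least $2$, then $q(uv)\geq2q(u)\geq2^{n+1}$
by~\eqref{eq:mult}, so $uv\notin V_n$. Next, $|V_n|$ is the sum of Euler's function $\varphi(q)$ over
the $2^n$ integers $q\in[2^n,2^{n+1})$. Such a $q$ has at most $n$ distinct prime factors, and the
$i$th smallest is at least $i+1$. Hence
\[
2^{n+1}>\varphi(q)\geq q\prod_{i=1}^{n}\Bigl(1-\frac1{i+1}\Bigr)\geq\frac{2^n}{n+1}.\qedhere
\]
\end{proof}

\subsection{The Fractal for Exponent $a$ and Dimension $b$}

From now on $a\geq2$ and $b\in[0,2/a]$ are fixed. The bounds implicit in $O$ and $o$ depend only on
$a$ and~$b$.

\begin{definition}[The fractal $E$]\label{def:E}
Let $J=\{2,4,16,256,\dots\}$, each element being the square of the one before. For $k\geq1$, put
\[
\begin{array}{lll}
n_k=2k, & m_k=\bigl\lceil |V_{2k}|^{ab/2}\bigr\rceil & \text{if }k\notin J,\\[1ex]
n_k=\lfloor(a-2)k^2\rfloor+1,\qquad & m_k=2^{n_k} & \text{if }k\in J.
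\end{array}
\]
Since $ab\leq2$, we have $1\leq m_k\leq|V_{n_k}|$. Let $W_k$ consist of the first $m_k$ words of
$V_{n_k}$, and let
\[
E=\bigl\{[0;w_1w_2w_3\dots] : w_k\in W_k\text{ for all }k\bigr\}.
\]
Let $\mu$ be the probability measure on $E$ obtained by choosing the blocks $w_k\in W_k$ uniformly
and independently.
\end{definition}

Put $M_k=m_1\cdots m_k$ and $Q_k=2^{n_1+\dots+n_k}$. If $u=w_1\dots w_k$ with each $w_j\in W_j$, we
say that $u$ and $I(u)$ have \emph{level}~$k$. For such $u$, \eqref{eq:mult} gives
\begin{equation}\label{eq:q}
Q_k\leq q(u)\leq4^kQ_k.
\end{equation}
By Lemma~\ref{lem:blocks}, two different choices of $w_1,\dots,w_k$ yield words neither of which is a
prefix of the other. So there are $M_k$ intervals of level~$k$, they are pairwise disjoint, and each
has measure~$1/M_k$.

Each set $E\cap I(u)$, for $u$ of level $k$, is a continuous image of a product of finite sets and is
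therefore compact. Let $E_k$ be the union of the convex hulls of these sets. The hulls are disjoint
closed intervals, their lengths tend to zero by \eqref{eq:length} and \eqref{eq:q}, and each hull of
level $k-1$ contains $m_k$ hulls of level~$k$. Thus $E=\bigcap_kE_k$ is Cantor-like and $\mu$ is its
uniform measure. Since $m_k\geq2$ for $k\in J$, the set $E$ is perfect even when $b=0$.

We record the growth of $Q_k$ and $M_k$. Let $T_k=\sum_{j\in J,\,j\leq k}n_j$. This is the
contribution of the levels in $J$ both to $\log Q_k$ and to $\log M_k$.

\begin{lemma}\label{lem:growth}
As $k\to\infty$,
\begin{equation}\label{eq:all}
\log Q_k=k^2+T_k+o(k^2),\quad \log M_k=abk^2+T_k+o(k^2),\quad T_k\leq(a-2)k^2+o(k^2).
\end{equation}
As $k\to\infty$ within $J$,
\begin{equation}\label{eq:jump}
\log Q_{k-1}=k^2+o(k^2),\qquad \log M_{k-1}=abk^2+o(k^2).
\end{equation}
\end{lemma}

\begin{proof}
The sum of $2j$ over the $j\leq k$ outside $J$ is $k^2+O(k)$. For these $j$, Lemma~\ref{lem:blocks}
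gives $\log m_j=2abj+O(\log k)$. The first two estimates follow. All elements of $J\cap[1,k]$ except
the largest are at most $\sqrt k$, so together they contribute $O(k^{3/2})$ to~$T_k$. This proves the
third estimate. It also shows that $T_{k-1}=o(k^2)$ for $k\in J$, which gives~\eqref{eq:jump}.
\end{proof}

\begin{lemma}\label{lem:mass}
If $0<s<b$, then $\mu(S)\leq3|S|^s$ for every sufficiently short interval~$S$.
\end{lemma}

\begin{proof}
By \eqref{eq:length} and \eqref{eq:q}, the intervals of level $k$ have length at least
$\delta_k=1/(2\cdot16^kQ_k^2)$. These numbers decrease to zero. Choose $k$ with
$\delta_k\leq|S|<\delta_{k-1}$. Then $S$ meets at most two intervals of level $k-1$, and at most
$2+|S|/\delta_k\leq3|S|/\delta_k$ intervals of level~$k$. Since $0<s<1$, we have $\min(1,y)\leq y^s$
for all $y>0$, and so
\[
\mu(S)\leq\frac{3}{M_{k-1}}\min\Bigl(1,\frac{|S|}{m_k\delta_k}\Bigr)
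\leq\frac{3|S|^s}{M_{k-1}(m_k\delta_k)^s}.
\]
Whether or not $k\in J$, we have $\log m_k\geq T_k-T_{k-1}$. Hence, by~\eqref{eq:all},
\[
-\log(m_k\delta_k)\leq2k^2+T_k+T_{k-1}+o(k^2)\leq ak^2+T_{k-1}+o(k^2).
\]
Also $\log M_{k-1}=abk^2+T_{k-1}+o(k^2)$. Therefore
\[
\log\bigl(M_{k-1}(m_k\delta_k)^s\bigr)\geq a(b-s)k^2+(1-s)T_{k-1}-o(k^2).
\]
The right side is positive when $k$ is large, that is, when $S$ is short.
\end{proof}

\section{Irrationality Exponent and Hausdorff Dimension of the Fractal}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $E$ be the set in Definition~\ref{def:E}, and let $x=[0;w_1w_2\dots]\in E$. Consider a partial
quotient $c$ of $x$ that lies in the block $w_k$, and let $u$ be the word formed by all earlier partial
quotients. If $k\notin J$, then by \eqref{eq:q} and \eqref{eq:all},
\[
\log c\leq\log q(w_k)<2k+1,\qquad \log q(u)\geq\log Q_{k-1}\geq k^2-o(k^2).
\]
If $k\in J$, then $w_k$ is the single letter $c$ and $u$ has level $k-1$. So by \eqref{eq:q}
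and~\eqref{eq:jump},
\[
\log c=(a-2)k^2+O(1),\qquad \log q(u)=k^2+o(k^2).
\]
The ratio $\log c/\log q(u)$ tends to $0$ in the first case and to $a-2$ in the second.
By~\eqref{eq:exponent}, the irrationality exponent of $x$ is~$a$.

For the upper bound on the dimension, let $k\in J$ and define the integer
\[
\ell_k=n_k+2\log Q_{k-1}=ak^2+o(k^2).
\]
By \eqref{eq:approx} and \eqref{eq:q}, every $x=[0;w_1w_2\dots]\in E$ satisfies
\begin{equation}\label{eq:cover}
\bigl|x-[0;w_1\dots w_{k-1}]\bigr|<2^{-\ell_k}.
\end{equation}
So $E$ is covered by $M_{k-1}$ intervals of length $2^{1-\ell_k}$. For $s>b$, \eqref{eq:jump} gives
\[
M_{k-1}\,2^{s(1-\ell_k)}=2^{a(b-s)k^2+o(k^2)}\longrightarrow0.
\]
Hence the Hausdorff dimension of $E$ is at most~$b$.

For the lower bound we may assume $b>0$. Let $0<s<b$. By Lemma~\ref{lem:mass}, any cover of $E$ by
sufficiently short intervals $S_i$ satisfies $1\leq\sum_i\mu(S_i)\leq3\sum_i|S_i|^s$. So the dimension
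is at least $s$ for every such $s$, and it equals~$b$.
\end{proof}

\section{Effective Hausdorff Dimension of Its Elements}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We keep the same $E$ and $\mu$, and first show that every $x=[0;w_1w_2\dots]\in E$ has effective
dimension at most~$b$. Let $i_j$ be the position of $w_j$ in the list $V_{n_j}$, so that
$1\leq i_j\leq m_j$. For $k\in J$, consider the $2k$ positive integers
\[
k,\quad n_1,\dots,n_k,\quad i_1,\dots,i_{k-1}.
\]
From these, one fixed algorithm computes $\ell_k$ and the rational $r=[0;w_1\dots w_{k-1}]$. The
algorithm makes no use of $a$ or $b$, so it does not matter whether they are computable.
By~\eqref{eq:cover}, the integers $\lfloor2^{\ell_k}x\rfloor$ and $\lfloor2^{\ell_k}r\rfloor$ differ
by at most~$1$. Thus two further bits determine $x\restr\ell_k$.

A positive integer $i$ has a self-delimiting code of length at most $\log i+2\log\log(2i)+O(1)$: write
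its number of binary digits in binary with each bit doubled, then the marker $01$, then the digits
of~$i$. For $j\leq k$ we have $n_j=O(k^2)$ and $\log m_j=O(k^2)$. So $k$ and each $n_j$ cost
$O(\log k)$ bits, and each $i_j$ costs at most $\log m_j+O(\log k)$ bits. By~\eqref{eq:jump},
\[
K(x\restr\ell_k)\leq\log M_{k-1}+O(k\log k)=abk^2+o(k^2).
\]
As $\ell_k=ak^2+o(k^2)$, the effective dimension of $x$ is at most~$b$. This settles the case $b=0$.

Now let $0<t<s<b$. Fewer than $2^{t\ell+1}$ strings have complexity at most $t\ell$, and a string of
length $\ell$ determines an interval of length $2^{-\ell}$. By Lemma~\ref{lem:mass}, for all
large~$\ell$,
\[
\mu\{x:K(x\restr\ell)\leq t\ell\}\leq6\cdot2^{-(s-t)\ell}.
\]
These bounds are summable in~$\ell$. By the Borel--Cantelli lemma, $\mu$-almost every $x$ has
effective dimension at least~$t$. Letting $t$ increase to $b$ through the rationals, we conclude that
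$\mu$-almost every $x\in E$ has effective Hausdorff dimension exactly~$b$.
\end{proof}

\end{document}
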